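\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\jap}[1]{\big\langle #1\big\rangle}

\begin{document}

\title[Normality on the Unit Circle]{Normality of Multiple Orthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
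We prove normality of multiple orthogonal polynomials on the unit circle by arithmetic methods. For an explicit dense class of systems of $r$ measures we show that the moment determinant is, up to a non-zero factor, a $p$-adic analytic function of the multi-index. It follows that every index in a sublattice of finite index is normal, and that the non-normal indices obey a Skolem--Mahler--Lech theorem. For the Angelesco systems of this class, under mild conditions on the arcs, only $O(R^{r-1})$ indices of size at most $R$ are non-normal, and only boundedly many on each ray. When the parameters are algebraic, every index is normal.
\end{abstract}
\maketitle

\section{Introduction}

Multiple orthogonal polynomials share their orthogonality conditions between several measures. On the real line (MOPRL) they are the common denominators of Hermite--Pad\'e approximants. Their theory rests on the fact that for Angelesco, AT, and Nikishin systems they exist and are unique at every multi-index, see \cite{NS,FL}. All three cases are proved by counting sign changes.

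Multiple orthogonal polynomials on the unit circle (MOPUC) were introduced by M\'inguez Ceniceros and Van Assche \cite{MV}. Vaktn\"as and Kozhan \cite{VK} found their Szeg\H{o} recurrences, compatibility conditions, and Christoffel--Darboux formula. These results assume that the indices involved are \emph{normal}, and \cite{VK} asks for wide classes of systems where normality can be proved. According to \cite{KV1}, the only known \emph{perfect} system (one where all indices are normal) is the pair formed by the Rogers--Szeg\H{o} and Lebesgue measures \cite{CDO}. Kozhan and Vaktn\"as \cite{KV1,KV2} then changed the orthogonality conditions, and showed that Angelesco and AT systems are perfect for the resulting Laurent polynomials. They write in \cite{KV2} that they do not expect this for the original polynomials. The purpose of this paper is to prove normality for the original polynomials, for any number of measures.

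Let us recall the setting. Let $\bm\mu=(\mu_1,\dots,\mu_r)$ be measures on the unit circle $\partial\D$, and put $\jap{f,g}_j=\int f\bar g\dd\mu_j$. For $\bm n\in\Z_+^r$ we write $\abs{\bm n}=n_1+\dots+n_r$. The index $\bm n$ is normal if there is a unique monic polynomial $\Phi_{\bm n}$ of degree $\abs{\bm n}$ with
\begin{equation}\label{eq:orth}
\jap{\Phi_{\bm n},z^l}_j=0,\qquad l=0,\dots,n_j-1,\qquad j=1,\dots,r.
\end{equation}
There is then also a unique $\Phi^*_{\bm n}$ of degree at most $\abs{\bm n}$ with $\Phi_{\bm n}^*(0)=1$ that satisfies the same conditions for $l=1,\dots,n_j$. The recurrences of \cite{VK} read
\begin{equation}\label{eq:szego}
\Phi_{\bm n}=\alpha_{\bm n}\Phi^*_{\bm n}+\sum_{j=1}^r\rho_{\bm n,j}\,z\Phi_{\bm n-\bm e_j},
\qquad
\Phi^*_{\bm n}=\Phi^*_{\bm n-\bm e_k}+\beta_{\bm n}z\Phi_{\bm n-\bm e_k}.
\end{equation}

Our main result (Theorem~\ref{thm:angelesco}) concerns Angelesco systems of the form
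\begin{equation}\label{eq:arcs}
\dd\mu_j=e^{\gamma_j\theta}h_j(e^{i\theta})\dd\theta,\qquad \theta\in[a_j,b_j],\qquad j=1,\dots,r.
\end{equation}
Here $r\ge2$, the closed arcs are pairwise disjoint, $\gamma_j$ is any non-zero real number, and $h_j$ is any Laurent polynomial that is positive on the $j$-th arc. Every continuous weight on an arc is a uniform limit of such weights. We prove the following.
\begin{itemize}
\item For infinitely many primes $p$, every index in $2p\Z_+^r$ is normal.
\item Only $O(R^{r-1})$ indices with $\abs{\bm n}\le R$ are non-normal, except possibly when $r=2$ and the two arcs have antipodal midpoints.
\item If no length $b_j-a_j$ is a rational multiple of $\pi$, then each ray $\{k\bm s:k\in\Z_+\}$ contains at most $C$ non-normal indices, with $C$ independent of $\bm s$.
\end{itemize}
In the last case the polynomials $\Phi_{\bm n}$ are thus eventually well defined along every rational direction. It was suggested in \cite{VK} that \eqref{eq:szego} should be regarded as holding generically, since for a fixed index normality fails only on a thin set of measures. Here the measures are fixed, and normality fails only on a thin set of indices. This set can be non-empty (Remark~\ref{rem:three}). It is empty when the parameters in \eqref{eq:arcs} are algebraic and the endpoints $a_j,b_j$ are non-zero (Theorem~\ref{thm:perfect}). For example, $e^\theta\dd\theta$ on $[1,2]$, $[3,4]$, $[5,6]$ is a perfect system.

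The three statements above come from a structure theorem (Theorem~\ref{thm:sml}) for a larger class. This class allows overlapping supports, and it contains smooth weights $e^V$ with $V$ a trigonometric polynomial. For each system of the class there is an integer $N$ such that all indices in $N\Z_+^r$ are normal. Moreover, on each residue class modulo $N$ the non-normal indices are the integer zeros of one $p$-adic analytic function. Along a line they therefore form a finite set together with finitely many arithmetic progressions.

The model for this statement is the Skolem--Mahler--Lech theorem on zeros of linear recurrences \cite{Lech}, and the idea of $p$-adic interpolation is taken from its proof. That theorem was extended to certain recurrences with polynomial coefficients by Bell, Burris, and Yeats \cite{BBY}. Zannier \cite{Zan} used a version for algebraic groups to prove that the partial quotients of the square root of a polynomial have eventually periodic degrees. Our proof uses no recurrence for the determinants. We write each moment functional as a sum of Gaussian or beta integrals that converge $p$-adically. We then expand the determinant in filling numbers, as is done for multi-cut matrix models in \cite{BDE}, and show that each term is analytic in the \emph{number} of integration variables. A transcendence assumption was used for the existence of orthogonal polynomials with a complex weight in \cite{Maj}.

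We stress two limitations. The constants in our counting bounds are not made explicit. Also, the $p$-adic argument needs $\gamma_j\neq0$, so Lebesgue measure on arcs is covered only in the special case of Theorem~\ref{thm:perfect}(ii).

The paper is organized as follows. Section~\ref{ss:normality} introduces the admissible systems. In Section~\ref{ss:moments} we represent their moments over a $p$-adic field, and in Section~\ref{ss:interpolation} we interpolate their determinants. The structure theorem is proved in Section~\ref{ss:sml} and applied to Angelesco systems in Section~\ref{ss:angelesco}. Section~\ref{ss:perfect}, which is independent of the $p$-adic part, gives the perfect systems.

\section{Normality and Admissible Systems}\label{ss:normality}

It will be convenient to allow complex measures. We write $L_j(f)=\int f\dd\mu_j$ for Laurent polynomials $f$, and $\nu_j^k=L_j(z^k)$. Let $M_{\bm n}$ be the square matrix with entry $\nu_j^{k-l}$ in row $(j,l)$ and column $k$, where $0\le l<n_j$ and $0\le k<\abs{\bm n}$. Put
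\[
\tau_{\bm n}=\det M_{\bm n},\qquad \tau_{\bm 0}=1.
\]
Since $M_{\bm n}$ is the matrix of the linear system \eqref{eq:orth}, the index $\bm n$ is normal if and only if $\tau_{\bm n}\ne0$. For one positive measure with infinite support this always holds.

We work with two kinds of measures $\dd\mu=w\dd\theta$. Each comes with a finite non-empty subset of $\C\setminus\{0\}$, whose elements we call its \emph{nodes}.

\begin{itemize}
\item[(J)] The measure is of \emph{jump type} if there are a real $\gamma\ne0$ and angles $\theta_0<\dots<\theta_d=\theta_0+2\pi$ with two properties. On each $(\theta_{l-1},\theta_l)$ the weight $w$ is $e^{\gamma\theta}$ times a Laurent polynomial in $e^{i\theta}$, possibly zero. As a function on $\partial\D$, the weight has a non-zero jump at each of the $d$ points $e^{i\theta_l}$. These points are the nodes.
\item[(E)] The measure is of \emph{exponential type} if $w=h(e^{i\theta})e^{V(e^{i\theta})}$ with Laurent polynomials $h$ and $V$. We require that $V$ has poles at both $0$ and $\infty$, that the zeros of $V'$ in $\C\setminus\{0\}$ are simple, and that $h$ does not vanish at them. These zeros are the nodes.
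\end{itemize}

A system $\bm\mu$ is \emph{admissible} if each $\mu_j$ is of one of these types and no two of the measures have a common node. The Angelesco systems \eqref{eq:arcs} are admissible, with the endpoints of the arcs as nodes. So are the weights $e^{V_1},\dots,e^{V_r}$, for real trigonometric polynomials $V_j$ of given positive degrees whose coefficients avoid an algebraic hypersurface. Hence every system of positive measures is a weak limit of admissible ones.

\begin{rem}
Smoothness alone imposes no structure on the set of normal indices. If $\mu_1$ is Lebesgue measure, then $(k,1)$ is normal exactly when $\nu_2^k\ne0$. Any set of positive integers $k$ is the zero set of these moments for some positive real-analytic weight.
\end{rem}

\section{The Moments over a $p$-adic Field}\label{ss:moments}

Let $p\ge7$ be a prime with $p\equiv3\pmod 4$. We put $\K=\Q_p(i)$ and $\OO=\Z_p[i]$, so that $\OO/p\OO$ is the field with $p^2$ elements. The valuation $v$ is normalized by $v(p)=1$. The next lemma is the embedding theorem of Lech and Cassels \cite{Lech,Cas}, adapted so as to respect complex conjugation.

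\begin{lem}\label{lem:embed}
Let $\Sigma\subset\C$ be finite, and let $\mathbb F$ be the field generated by the real and imaginary parts of its elements. For infinitely many primes $p\equiv3\pmod4$ there is an embedding $\mathbb F(i)\to\K$ that maps $\mathbb F$ into $\Q_p$ and every non-zero element of $\Sigma$ to a unit of $\OO$.
\end{lem}

\begin{proof}
Let $\Sigma'$ consist of these real and imaginary parts and of the numbers $\abs{x}^{-2}$ with $0\ne x\in\Sigma$. It is enough to embed $\mathbb F$ in $\Q_p$ so that $\Sigma'$ goes into $\Z_p$.

Write $\mathbb F=\Q(\bm t,y)$, where $\bm t=(t_1,\dots,t_e)$ is algebraically independent and $y$ has a monic minimal polynomial $Q(\bm t,Y)\in\Z[\bm t,Y]$. Choose a non-zero $G\in\Z[\bm t]$, divisible by the discriminant of $Q$, with $G\,\Sigma'\subset\Z[\bm t,y]$. Since $y$ is a simple real root, there is a rational point $\bm t^0$ near $\bm t$ such that $G(\bm t^0)\ne0$ and $Q(\bm t^0,Y)$ has a real root.

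By Chebotarev's theorem, infinitely many primes $p$ have complex conjugation as a Frobenius element in the splitting field of $(Y^2+1)Q(\bm t^0,Y)$. We discard finitely many of them so that $\bm t^0$ is $p$-integral and $2G(\bm t^0)$ is a $p$-adic unit. For the others, $p\equiv3\pmod4$ and $Q(\bm t^0,Y)$ has a simple root modulo $p$. Choose an algebraically independent $\bm t^*\in\bm t^0+p\Z_p^e$. By Hensel's lemma $Q(\bm t^*,Y)$ has a root $y^*\in\Z_p$, and $(\bm t,y)\mapsto(\bm t^*,y^*)$ is the required embedding.
\end{proof}

To each type we attach a model functional $\ell(\sum f_ku^k)=\sum f_kg_k$ on $\OO[[u]]$, with
\begin{align*}
\text{(J)}\qquad &g_k=\frac{k!}{\xi(\xi+1)\cdots(\xi+k)},\\
\text{(E)}\qquad &g_{2k}=(2k-1)!!,\qquad g_{2k+1}=0 .
\end{align*}
Here $\xi\in\OO$ is such that all elements of $\xi+\Z$ are units. These are formally the moments of $(1-u)^{\xi-1}$ on $[0,1]$ and of the standard Gaussian. In both cases $g_k\in\OO$ and $g_k\to0$ in $\K$. Hence $\ell$ is well defined, and so are tensor products of such functionals on power series over $\OO$ in finitely many variables. Checking on monomials gives
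\begin{equation}\label{eq:parts}
\text{(J)}\quad \ell\big(\xi f-(1-u)f'\big)=f(0),
\qquad\qquad
\text{(E)}\quad \ell(f'-uf)=0 .
\end{equation}

Let $H(m)=\det(g_{a+b})_{a,b=0}^{m-1}$, with $H(0)=1$. The classical recurrence coefficients of the Jacobi and Hermite polynomials give $H(m+1)H(m-1)=\psi(m)H(m)^2$ for $m\ge1$, where
\begin{equation}\label{eq:psi}
\text{(J)}\quad\psi(x)=\frac{x^2(\xi+x-1)^2}{(\xi+2x-2)(\xi+2x-1)^2(\xi+2x)},
\qquad
\text{(E)}\quad\psi(x)=x .
\end{equation}
In particular $H(m)\neq0$ for all $m$.

We also need the averages of Schur polynomials $s_\lambda$. These are known, see \cite{Kad} and \cite{DI}. For a box $\square=(a,b)$ of a partition $\lambda$, let $\ct(\square)=b-a$ be its content and $\hk(\square)$ its hook length. Write $\Delta(\bm u)=\prod_{a<b}(u_b-u_a)$ and $e^{t^2/2}=\sum\eta_kt^k$, with $\eta_k=0$ for $k<0$.

\begin{lem}\label{lem:schur}
For all $m\ge0$ and all partitions $\lambda$ we have
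\[
\frac1{m!}\,\ell^{\otimes m}\big(\Delta(\bm u)^2s_\lambda(\bm u)\big)=H(m)A_\lambda(m),
\]
where
\begin{align*}
\textup{(J)}\qquad A_\lambda(x)&=\prod_{\square\in\lambda}\frac{x+\ct(\square)}{\hk(\square)}\cdot\prod_{\square\in\lambda}\frac{x+\ct(\square)}{\xi+2x-1+\ct(\square)},\\
\textup{(E)}\qquad A_\lambda(x)&=\det(\eta_{\lambda_a-a+b})_{a,b}\cdot\prod_{\square\in\lambda}\big(x+\ct(\square)\big).
\end{align*}
\end{lem}

\begin{proof}
Both sides vanish if $\lambda$ has more than $m$ rows. Otherwise put $k_a=\lambda_a+m-a$. By Andr\'eief's identity the left-hand side is $\det\big(\ell(u^{k_a}Q_{m-b})\big)_{a,b=1}^m$, for any monic polynomials $Q_b$ of degree $b$.

In case (E) take the Hermite polynomials, for which $\ell(u^kQ_b)=k!\,\eta_{k-b}$. In case (J) take $Q_b=(u-1)^b$, for which $\ell(u^kQ_b)=(-1)^bk!/\big((\xi+b)\cdots(\xi+b+k)\big)$. After removing the factor $k_a!/\big(\xi(\xi+1)\cdots(\xi+k_a+m-1)\big)$ from row $a$, the entries are polynomials in $k_a$ of degree less than $m$. What remains is a constant times $\Delta(k_1,\dots,k_m)$.

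Now divide by the case $\lambda=\emptyset$. We have $\prod_ak_a!/(m-a)!=\prod_\square(m+\ct(\square))$, and the quotient of the Vandermonde determinants is the integer
\begin{equation}\label{eq:hook}
s_\lambda(1^m)=\prod_{\square\in\lambda}\frac{m+\ct(\square)}{\hk(\square)} .
\end{equation}
This gives both formulas.
\end{proof}

Now let $\bm\mu$ be admissible. If $\mu_j$ is of jump type, put $\xi_j=-i\gamma_j$. Integrating over each interval and collecting the terms at each node gives
\begin{equation}\label{eq:jumpmoments}
L_j=\sum_cL_c,\qquad L_c(z^k)=-i\sum_lJ_{c,l}\,\frac{c^{k+l}}{\xi_j+k+l}.
\end{equation}
Here $c$ runs over the nodes of $\mu_j$, and $J_c(z)=\sum_lJ_{c,l}z^l$ is a Laurent polynomial with $J_c(c)=w(c-)-w(c+)\ne0$.

Let $\Sigma$ be any finite set that contains all nodes of the system, all their differences, and the following numbers.
\begin{itemize}
\item For each measure of jump type: $\gamma_j$, and all $J_{c,l}$ and $J_c(c)$.
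\item For each measure of exponential type with $d$ nodes: the coefficients of $h$ and $V$, the value $h(c)$ and a square root of $-V''(c)$ at each node, and the integrals $\int z^ke^V\dd\theta$ for $0\le k<d$.
\end{itemize}
We call a prime $p\ge7$ \emph{suitable} if it comes with an embedding as in Lemma~\ref{lem:embed}. There are infinitely many suitable primes. Once one is chosen, we identify numbers with their images. Since $p\equiv3\pmod 4$, the norm $k^2+\gamma_j^2$ of $\xi_j+k$ is a unit for all $k\in\Z$. So each $\mu_j$ has a model functional $\ell_j$, and we write $H_j$, $\psi_j$, $A_{j,\lambda}$ for the associated quantities.

\begin{prop}\label{pr:local}
Let $p$ be suitable. For each $j$ there is a non-empty set $\CC_j$ of nodes of $\mu_j$ such that
\begin{equation}\label{eq:local}
L_j=\sum_{c\in\CC_j}L_c,\qquad L_c(f)=\sigma_c\,\ell_j\big(\varphi_c(u)f(z_c(u))\big).
\end{equation}
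Here $\sigma_c\in\K\setminus\{0\}$, $\varphi_c\in1+u\OO[[u]]$, and $z_c\in c+u\OO[[u]]$ with $z_c'(0)$ a unit. If $\mu_j$ is of jump type, then $\CC_j$ contains all its nodes, $L_c$ is the functional in \eqref{eq:jumpmoments}, $z_c=c(1-u)$, and $\sigma_c$ is a unit.
\end{prop}

\begin{proof}
(J) Taking $f=(1-u)^k$ in \eqref{eq:parts} gives $\ell_j(z_c^k)=c^k/(\xi_j+k)$ for all $k\in\Z$. So \eqref{eq:jumpmoments} has the form \eqref{eq:local} with $\sigma_c=-iJ_c(c)$ and $\varphi_c=J_c(z_c)/J_c(c)$.

\medskip

(E) Let $L^0(f)=\int fe^V\dd\theta$. Integration by parts gives
\begin{equation}\label{eq:pearson}
L^0(zf'+zV'f)=0 .
\end{equation}
For $f=z^k$ this is a linear recurrence for the moments. Its order is the number $d$ of nodes, and its two extreme coefficients are non-zero constants. Hence all moments lie in $\mathbb F(i)$, and the $\K$-valued functionals satisfying \eqref{eq:pearson} form a space of dimension $d$.

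At a node $c$, the Taylor coefficients of $V$ lie in $\OO$ and $-V''(c)$ is the square of a unit. As $p$ is odd, $V(z)-V(c)=-u^2/2$ for a series $u\in(z-c)\OO[[z-c]]$ whose linear coefficient is a unit. Let $z_c(u)$ be the inverse series, and put $L_c^0(f)=\ell_j\big(f(z_c)z_c'/z_c\big)$. With $\tilde f=f(z_c)$ we have
\[
L_c^0(zf'+zV'f)=\ell_j(\tilde f'-u\tilde f)=0,
\]
so $L_c^0$ satisfies \eqref{eq:pearson}.

These $d$ functionals are linearly independent. Indeed, fix a node $c_0$ and a large integer $e$. Differences of nodes are units, so the Chinese remainder theorem gives $f\in\OO[z]$ with $f(z_c)z_c'/z_c\equiv\delta_{c,c_0}\pmod{u^e}$ for all $c$. Since $g_k\to0$, we get $L_c^0(f)\equiv\delta_{c,c_0}\pmod p$.

It follows that $L^0$ is a linear combination of the $L_c^0$, and it is not the zero functional. Let $\CC_j$ be the set of nodes with a non-zero coefficient. We have $L_j(f)=L^0(hf)$, and the constant term of $h(z_c)z_c'/z_c$ is a unit. This gives \eqref{eq:local}.
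\end{proof}

\section{Interpolation of the Determinants}\label{ss:interpolation}

Throughout this section $\bm\mu$ is admissible and $p$ is suitable. Put $d_j=\#\CC_j$, and order $\CC=\CC_1\cup\dots\cup\CC_r$ so that $\CC_j$ precedes $\CC_{j+1}$. In a product over $c\in\CC$, the letter $j$ denotes the index with $c\in\CC_j$. For $\bm m\in\Z^\CC$ put $n_j(\bm m)=\sum_{c\in\CC_j}m_c$. A \emph{filling} of $\bm n$ is a vector $\bm m\in\Z_+^\CC$ with $n_j(\bm m)=n_j$ for all $j$.

Take variables $\bm z_j=(z_{j,1},\dots,z_{j,n_j})$ for $j=1,\dots,r$, and set
\[
I_{\bm n}=\prod_{j}\Big(\Delta(\bm z_j)^2\prod_az_{j,a}^{1-n_j}\Big)\prod_{j<j'}\prod_{a,b}(z_{j',b}-z_{j,a}).
\]
Andr\'eief's identity, applied to each block of rows (cf.\ \cite{KV1}), gives
\[
\tau_{\bm n}=\pm\frac{1}{n_1!\cdots n_r!}\big(L_1^{\otimes n_1}\otimes\dots\otimes L_r^{\otimes n_r}\big)(I_{\bm n}).
\]
Since $I_{\bm n}$ is symmetric in each $\bm z_j$, inserting \eqref{eq:local} yields
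\begin{equation}\label{eq:fillings}
\tau_{\bm n}=\pm\sum_{\bm m}Z(\bm m),\qquad
Z(\bm m)=\frac{1}{\prod_cm_c!}\Big(\bigotimes_{c}L_c^{\otimes m_c}\Big)(I_{\bm n}),
\end{equation}
where $\bm m$ runs over the fillings of $\bm n$.

Let $e(c,c')=2$ if $c$ and $c'$ belong to the same $\CC_j$, and $e(c,c')=1$ otherwise. For $\bm m\in\Z^\CC$ define the unit
\begin{equation}\label{eq:U}
U(\bm m)=\prod_cc^{(1-n_j(\bm m))m_c}\,z_c'(0)^{m_c(m_c-1)}\prod_{c<c'}(c'-c)^{e(c,c')m_cm_{c'}} .
\end{equation}
The exponents are quadratic in $\bm m$ and vanish at $\bm0$. Hence
\[
U(\bm m+\bm k)=U(\bm m)U(\bm k)\chi(\bm m,\bm k),
\]
where $\chi$ takes unit values and is multiplicative in each argument.

\begin{lem}\label{lem:expansion}
We have
\begin{equation}\label{eq:Z}
Z(\bm m)=U(\bm m)S(\bm m)\prod_c\sigma_c^{m_c}H_j(m_c),
\end{equation}
where
\begin{equation}\label{eq:S}
S(\bm m)=\sum_{\bm\lambda}f_{\bm\lambda}(\bm m)\prod_cA_{j,\lambda_c}(m_c).
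\end{equation}
The sum is over all tuples of partitions $\bm\lambda=(\lambda_c)_{c\in\CC}$. The polynomial $f_{\bm\lambda}$ is a fixed $\OO$-linear combination of products $\prod_c\binom{m_c}{k_c}$ with $\sum k_c\le\abs{\bm\lambda}=\sum\abs{\lambda_c}$, and $f_{\bm\emptyset}=1$.
\end{lem}

\begin{proof}
Substitute $z_c(u_{c,1}),\dots,z_c(u_{c,m_c})$ for the variables on which $L_c$ acts. Then
\[
I_{\bm n}\prod_{c,a}\varphi_c(u_{c,a})=U(\bm m)\,W\prod_c\Delta(\bm u_c)^2,
\]
where $W$ is a product of power series over $\OO$ with constant term $1$. It has the factor $\varphi_c\cdot(z_c/c)^{1-n_j(\bm m)}$ for each variable. It also has a factor $G(u,u')$ for each pair of variables, namely
\[
\Big(\frac{z_c(u')-z_c(u)}{z_c'(0)(u'-u)}\Big)^2
\qquad\text{or}\qquad
\Big(\frac{z_{c'}(u')-z_c(u)}{c'-c}\Big)^{e(c,c')},
\]
according to whether the two variables belong to the same node $c$ or to nodes $c<c'$.

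Write $G(u,u')=G(u,0)G(0,u')G^\circ(u,u')$, so that $G^\circ(u,0)=G^\circ(0,u')=1$. The product of all the $G^\circ$ does not change if we add variables equal to zero. The other factors are one-variable series with constant term $1$, taken over all variables at one node. Their exponents are affine functions of $\bm m$ with integer coefficients. Therefore
\[
W=W_0\prod_cW_c^{m_c},
\]
where $W_0$ and the $W_c$ do not depend on $\bm m$. They are formal series of symmetric functions in the alphabets $\bm u_c$, $c\in\CC$, with coefficients in $\OO$ and constant term $1$.

Expand $W_c^{m_c}=\sum_k\binom{m_c}{k}(W_c-1)^k$, and note that $(W_c-1)^k$ has no terms of degree less than $k$. The Schur functions are a basis of the symmetric functions over $\Z$. Hence $W=\sum_{\bm\lambda}f_{\bm\lambda}(\bm m)\prod_cs_{\lambda_c}(\bm u_c)$ with $f_{\bm\lambda}$ as stated. It remains to apply Lemma~\ref{lem:schur}.
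\end{proof}

Let $\K\langle\bm y\rangle$ be the Tate algebra of power series in $\bm y$ whose coefficients tend to zero. It is complete for the Gauss valuation $v_G$, the least valuation of a coefficient.

\begin{lem}\label{lem:S}\leavevmode
\begin{itemize}
\item[(i)] For each $\bm m^0\in\Z^\CC$, the series \eqref{eq:S} with $\bm m=\bm m^0+p\bm y$ converges in $\K\langle\bm y\rangle$. Its Gauss valuation is bounded below independently of $\bm m^0$. In particular $S$ is defined and continuous on $\Z_p^\CC$, and $S(\bm0)=1$.
\item[(ii)] Let all measures be of jump type, and let $\bm m\in\Z_+^\CC$. Then $S(\bm m)\in\OO$. If $p$ divides every $m_c$, then $S(\bm m)\equiv1\pmod p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $m=m^0+py$ and $t\in\Z$. Then $v_G(m+t)$ is $1$ if $p\mid m^0+t$ and $0$ otherwise. Hence
\[
v_G\binom mk\ge\lfloor k/p\rfloor-v(k!)\ge-\frac{k}{p(p-1)},
\qquad\text{so}\qquad
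v_G(f_{\bm\lambda})\ge-\frac{\abs{\bm\lambda}}{p(p-1)} .
\]

A partition $\lambda$ of $n$ is the disjoint union of at most $\sqrt n$ diagonal hooks, and the contents along each hook are consecutive integers. So
\[
v_G\Big(\prod_{\square\in\lambda}(m+\ct(\square))\Big)\ge\frac np-\sqrt n .
\]
In case (E) we have $v(\eta_k)\ge-k/(2p-2)$, so the determinant in $A_\lambda$ has valuation at least $-n/(2p-2)$. In case (J) the product of the hook lengths divides $n!$, so it has valuation at most $n/(p-1)$. The other denominators are invertible in $\OO\langle y\rangle$, and the product over contents occurs twice. In both cases
\[
v_G\big(A_\lambda(m)\big)\ge n\Big(\frac1p-\frac1{2p-2}\Big)-2\sqrt n .
\]
The term of \eqref{eq:S} indexed by $\bm\lambda$ therefore has Gauss valuation at least
\[
\frac{p-4}{2p(p-1)}\abs{\bm\lambda}-2\,\#\CC\,\sqrt{\abs{\bm\lambda}},
\]
which tends to infinity. Finally, $A_\lambda(0)=0$ for $\lambda\ne\emptyset$, so $S(\bm0)=1$.

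\medskip

(ii) We have $f_{\bm\lambda}(\bm m)\in\OO$. The first product in $A_\lambda(m)$ is the integer \eqref{eq:hook}. The second lies in $\OO$, and in $m\OO$ if $\lambda\ne\emptyset$.
\end{proof}

It remains to sum over the fillings. The numbers $H_j(m_c)$ tend to zero $p$-adically and cannot be interpolated, but their ratios between different fillings can. For $k\ge0$ put
\[
B_{j,k}(x)=\prod_{l=1}^{k-1}\prod_{t=1}^{l}\psi_j(x+t),
\qquad
B_{j,-k}(x)=\prod_{l=1}^{k}\prod_{t=0}^{l-1}\psi_j(x-t).
\]
For $x\in\Z_+$ and $k\ge-x$, the recurrence for $H_j$ gives
\begin{equation}\label{eq:B}
H_j(x+k)=H_j(x)\Big(\frac{H_j(x+1)}{H_j(x)}\Big)^{k}B_{j,k}(x).
\end{equation}
For $k<-x$ we have $B_{j,k}(x)=0$, since the product then contains $\psi_j(0)=0$.

Fix $\bm n^0\in\Z_+^r$. For $\bm x\in\Z^r$ let $\tilde{\bm x}\in\Z^\CC$ have the entry $x_j$ at every $c\in\CC_j$, and define
\begin{equation}\label{eq:F}
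F(\bm x)=\sum_{\bm k}U(\bm k)\,\chi(\tilde{\bm x},\bm k)\,S(\tilde{\bm x}+\bm k)\prod_c\sigma_c^{k_c}B_{j,k_c}(x_j).
\end{equation}
The sum is over all $\bm k\in\Z^\CC$ with $n_j(\bm k)=n_j^0$ for every $j$.

\begin{thm}\label{thm:interpolation}\leavevmode
\begin{itemize}
\item[(i)] The series \eqref{eq:F} converges uniformly on $\Z^r$. The function $\bm y\mapsto F\big(p(p^2-1)\bm y\big)$ is given by an element of $\K\langle y_1,\dots,y_r\rangle$.
\item[(ii)] For $\bm x\in\Z_+^r$, the index $\bm n=\bm n^0+(d_1x_1,\dots,d_rx_r)$ is normal if and only if $F(\bm x)\ne0$.
\item[(iii)] There is an integer $K\ge1$ such that $\bm n$ is normal whenever $p^Kd_j\mid n_j$ for all $j$. If all measures are of jump type, we may take $K=1$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Among $l$ consecutive integers at least $\lfloor l/p\rfloor$ are divisible by $p$. By \eqref{eq:psi} it follows that
\begin{equation}\label{eq:Bbound}
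v\big(B_{j,k}(x)\big)\ge\sum_{l=1}^{\abs k-1}\lfloor l/p\rfloor,\qquad x\in\Z .
\end{equation}
The same bound holds for the Gauss valuation when $x=p(p^2-1)y$. It grows quadratically in $k$, while $v(\sigma_c^{k})$ is linear in $k$. The factor $S$ is bounded by Lemma~\ref{lem:S}(i), both pointwise and in $\K\langle\bm y\rangle$. For $\bm x=p(p^2-1)\bm y$ we have $\chi(\tilde{\bm x},\bm k)=\prod_j\zeta_j^{y_j}$ with $\zeta_j\in1+p\OO$, and $\zeta_j^{y}=\exp(y\log\zeta_j)\in\OO\langle y\rangle$. So the terms of \eqref{eq:F} tend to zero uniformly, and also in $\K\langle\bm y\rangle$.

\medskip

(ii) The fillings of $\bm n$ are the vectors $\tilde{\bm x}+\bm k$ with non-negative entries, and all other terms of \eqref{eq:F} vanish. By \eqref{eq:fillings}, \eqref{eq:Z}, and \eqref{eq:B},
\[
\tau_{\bm n}=\pm F(\bm x)\,U(\tilde{\bm x})\prod_c\sigma_c^{x_j}H_j(x_j)\prod_{j=1}^r\Big(\frac{H_j(x_j+1)}{H_j(x_j)}\Big)^{n_j^0}.
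\]
All factors other than $F(\bm x)$ are non-zero.

\medskip

(iii) Take $\bm n^0=\bm0$. The term $\bm k=\bm0$ of \eqref{eq:F} is $S(\tilde{\bm x})$. Every other $\bm k$ has a negative entry $k_c$. The factor of $B_{j,k_c}(x_j)$ with $l=1$ is then $\psi_j(x_j)\in x_j\OO$, and this factor contributes nothing to the bound \eqref{eq:Bbound}. Hence
\[
v\big(F(\bm x)-S(\tilde{\bm x})\big)\ge\min_jv(x_j)-C_0
\]
for a constant $C_0$. As $S$ is continuous and $S(\bm0)=1$, we get $F(\bm x)\equiv1\pmod p$ on $p^K\Z_+^r$ for large $K$. If all measures are of jump type, then the $\sigma_c$ are units, and Lemma~\ref{lem:S}(ii) gives the same congruence on $p\Z_+^r$.
\end{proof}

\section{A Skolem--Mahler--Lech Theorem}\label{ss:sml}

Let $D$ be the least common multiple of $1,2,\dots,d$, where $d$ is the largest number of nodes of a measure in the system. Residue classes and progressions are always intersected with $\Z_+^r$, and $R\ge1$.

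\begin{thm}\label{thm:sml}
For every admissible system there are positive integers $N$ and $C$ with the following properties.
\begin{itemize}
\item[(i)] Every index in $N\Z_+^r$ is normal. More generally, for each normal $\bm n$ there is an integer $N_{\bm n}\geq 1$ such that all indices congruent to $\bm n$ modulo $N_{\bm n}$ are normal.
\item[(ii)] If a progression $\{\bm n+tN\bm s:t\in\Z\}$, with $\bm n\in\Z_+^r$ and $\bm s\in\Z^r$, contains a normal index, then it contains at most $C$ non-normal indices.
\item[(iii)] If a residue class modulo $N$ contains a normal index, then it contains at most $CR^{r-1}$ non-normal indices with $\abs{\bm n}\le R$.
\item[(iv)] The set $D\Z_+^r$ contains at most $CR^{r-1}$ non-normal indices with $\abs{\bm n}\le R$. For each $\bm s\in\Z_+^r$, at most $C$ of the indices $kD\bm s$, $k\in\Z_+$, are non-normal.
\end{itemize}
\end{thm}

\begin{rem}
Whole residue classes can be non-normal. The weights $e^{\cos(2\theta-\phi_j)}$, with the $\phi_j$ distinct modulo $\pi$, form an admissible system whose odd moments vanish. The matrix $M_{\bm n}$ then splits according to parity. Its even part has $\sum_j\lceil n_j/2\rceil$ rows and $\lceil\abs{\bm n}/2\rceil$ columns, so every index with two odd entries is non-normal.
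\end{rem}

\begin{proof}
We first recall the uniform version of Strassman's theorem. If $G\in\K\langle\bm y,t\rangle$, then there is a $C$ such that for every $\bm y$ with entries in $\Z_p$, the series $G(\bm y,\cdot)$ is either zero or has at most $C$ zeros in $\Z_p$.

To see this, write $G=\sum_lG_l(\bm y)t^l$. The algebra $\K\langle\bm y\rangle$ is Noetherian and its ideals are closed \cite[\S5.2]{BGR}. So the ideal generated by all the $G_l$ is generated by some $G_0,\dots,G_e$. By the open mapping theorem, $G_l=\sum_{l'\le e}P_{l,l'}G_{l'}$ with $v_G(P_{l,l'})\ge v_G(G_l)-\mathrm{const}$. Choose $C\ge e$ such that this bound is positive for all $l>C$. For a given $\bm y$, either all $G_l(\bm y)$ vanish, or their least valuation is attained only for $l\le C$. In the second case Strassman's theorem \cite[Ch.~4]{CasBook} gives at most $C$ zeros.

It follows by induction on $r$ that a non-zero $G\in\K\langle y_1,\dots,y_r\rangle$ has $O(R^{r-1})$ integer zeros in $[0,R]^r$. Indeed, take $t=y_r$. Some $G_l$ is non-zero, so only $O(R^{r-2})$ points $(y_1,\dots,y_{r-1})$ give the zero series. Each of the other points gives at most $C$ zeros.

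Now fix a suitable prime $p$, and put $N=p^K(p^2-1)d_1\cdots d_r$. Let $\bm n^0\in\{0,\dots,N-1\}^r$. By Theorem~\ref{thm:interpolation} there is a $G\in\K\langle y_1,\dots,y_r\rangle$ such that for $\bm y\in\Z_+^r$,
\[
\bm n^0+N\bm y\text{ is normal}\quad\Longleftrightarrow\quad G(\bm y)\ne0 .
\]
The first claim in (i) is Theorem~\ref{thm:interpolation}(iii), and the second follows from the continuity of $G$. For (ii), apply the uniform Strassman theorem to $G(\bm y+t\bm s)\in\K\langle\bm y,\bm s,t\rangle$. Part (iii) is the zero count above.

For (iv), take a second suitable prime $p'\nmid N$, with corresponding numbers $K'$ and $d_j'$. Given $\bm s$ and $k_0$, choose $k\in\Z_+$ with $k\equiv k_0\pmod N$ and $k\equiv0\pmod{p'^{K'}}$. Since $d_j'\mid D$, the index $kD\bm s$ is normal by Theorem~\ref{thm:interpolation}(iii). So (ii) applies to each of the $N$ progressions that make up $\{kD\bm s\}$. Taking $k_0=1$ shows that (iii) applies to each class that meets $D\Z_+^r$. It remains to enlarge $C$.
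\end{proof}

\section{Angelesco Systems}\label{ss:angelesco}

We now show that for Angelesco systems no residue class is lost, apart from one symmetric configuration that we leave open.

\begin{thm}\label{thm:angelesco}
Let $r\ge2$ and let $\bm\mu$ be given by \eqref{eq:arcs}. Assume that the closed arcs are pairwise disjoint, that each $\gamma_j$ is real and non-zero, and that each $h_j$ is a Laurent polynomial which is positive on its arc. Then there is a constant $C$ such that the following hold.
\begin{itemize}
\item[(i)] For infinitely many primes $p$, every index in $2p\Z_+^r$ is normal.
\item[(ii)] Suppose that $r\ge3$, or that $r=2$ and the midpoints of the arcs are not antipodal. Then at most $CR^{r-1}$ indices with $\abs{\bm n}\le R$ are non-normal.
\item[(iii)] Suppose that $b_j-a_j\notin\pi\Q$ for all $j$. Then the bound in \textup{(ii)} holds, and for every $\bm s\in\Z_+^r$ at most $C$ of the indices $k\bm s$, $k\in\Z_+$, are non-normal.
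\end{itemize}
\end{thm}

\begin{rem}\label{rem:three}
Non-normal indices do occur. Let $\pi/4<\delta<\pi/3$ with $\delta\notin\pi\Q$. Let $\mu_1$ be $e^\theta h(e^{i\theta})\dd\theta$ on $[-\delta,\delta]$, and let $\mu_2,\mu_3$ be its rotations by $\pm2\pi/3$. Then $\tau_{(1,1,1)}$ is a multiple of the moment $\nu_1^2$. As $h$ varies, this moment fills a convex cone whose closure contains $1$ and $e^{\pm2i\delta}$. The origin is interior to the triangle with these vertices, so $\nu_1^2=0$ for some $h$.
\end{rem}

The nodes of $\mu_j$ are $c_j^-=e^{ia_j}$ and $c_j^+=e^{ib_j}$. For $l\ne j$ and $\bm s\in\Z^r$ put
\[
q_{j,l}=\frac{(c_j^+-c_l^-)(c_j^+-c_l^+)}{(c_j^--c_l^-)(c_j^--c_l^+)},
\qquad
q_j(\bm s)=\prod_{l\ne j}q_{j,l}^{s_l}.
\]

\begin{lem}\label{lem:ray}
Let $\bm s\in\Z_+^r$, and assume that none of $q_1(\bm s),\dots,q_r(\bm s)$ is a root of unity. Then for all integers $k_0$ and $N\ge1$ there is a $k\equiv k_0\pmod N$, $k\ge0$, such that $k\bm s$ is normal.
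\end{lem}

\begin{proof}
The functionals $L_c$ are given by \eqref{eq:jumpmoments}. Hence the terms $Z(\bm m)$ in \eqref{eq:fillings} are complex numbers that do not depend on the choice of a prime, and the same holds for $U$ and $\chi$. We use two primes: the first shows that one term is non-zero, and the second shows that this term is not always cancelled.

Take a suitable prime $p_1\nmid N$, and a positive multiple $k_1$ of $p_1$ with $k_1\equiv k_0\pmod N$. Put $\bm n^0=k_1\bm s$. Call a filling of $\bm n^0$ \emph{extreme} if, for each $j$, it places all of $n_j^0$ at one of the two nodes $c_j^\pm$. The entries of an extreme filling $\bm m$ are divisible by $p_1$. So $Z(\bm m)\ne0$ by \eqref{eq:Z} and Lemma~\ref{lem:S}(ii).

Since $z_c'(0)=-c$, formula \eqref{eq:U} becomes
\[
U(\bm m)=\prod_{c<c'}\omega(c,c')^{m_cm_{c'}},
\]
where $\omega(c,c')=(c'-c)^2/(cc')$ for the two ends of one arc, and $\omega(c,c')=c'-c$ otherwise. Put $\kappa(\bm m)=\chi(N\tilde{\bm s},\bm m)$. Moving one unit of $\bm m$ from $c_j^-$ to $c_j^+$ then multiplies $\kappa(\bm m)$ by $q_j(\bm s)^N$.

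The quotient of $\C\setminus\{0\}$ by the roots of unity is a torsion-free abelian group, so it has a total order compatible with multiplication. In this order each $q_j(\bm s)$ is either larger or smaller than $1$. Therefore $\kappa(\bm m)$ is maximal at exactly one filling of $\bm n^0$, and this filling is extreme. In the exponential sum
\[
E(t)=\sum_{\bm m}Z(\bm m)\kappa(\bm m)^t,
\]
taken over the fillings of $\bm n^0$, one base thus occurs only once and has a non-zero coefficient. By the Vandermonde determinant, $E(t)\ne0$ for some $t\in\Z_+$. Fix this $t$.

Add $E(t)$ and the numbers $Z(\bm m)$ in this sum to the set $\Sigma$, and take a prime $p$ that is suitable for the enlarged set. Let $\bm x_l=p^{2l}tN\bm s$. As $l\to\infty$ we have $\bm x_l\to\bm0$ in $\Z_p^r$. Also $\kappa(\bm m)^{p^{2l}}$ converges to the Teichm\"uller representative $\hat\kappa(\bm m)$, which is congruent to $\kappa(\bm m)$ modulo $p$. We may pass to the limit term by term in \eqref{eq:F}. We have $B_{j,k}(0)=0$ for $k<0$, and $B_{j,k}(0)=H_j(k)/H_j(1)^k$ for $k\ge0$. By \eqref{eq:Z} this gives
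\[
\lim_{l\to\infty}F(\bm x_l)\prod_{j=1}^rH_j(1)^{n_j^0}=\sum_{\bm m}Z(\bm m)\hat\kappa(\bm m)^t\equiv E(t)\not\equiv0\pmod p .
\]
By Theorem~\ref{thm:interpolation}(ii), the index $\bm n^0+2\bm x_l=(k_1+2p^{2l}tN)\bm s$ is normal for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angelesco}]
Part (i) is Theorem~\ref{thm:interpolation}(iii) with $d_j=2$.

Write $[a_j,b_j]=[\phi_j-\delta_j,\phi_j+\delta_j]$, where $0<\delta_j<\pi$. From the identity
\[
(e^{i\theta}-c_l^-)(e^{i\theta}-c_l^+)=2e^{i(\theta+\phi_l)}\big(\cos(\theta-\phi_l)-\cos\delta_l\big)
\]
we get
\begin{equation}\label{eq:q}
q_{j,l}=e^{i(b_j-a_j)}\,\frac{\cos\delta_l-\cos(b_j-\phi_l)}{\cos\delta_l-\cos(a_j-\phi_l)} .
\end{equation}
The fraction is positive, because the arcs are disjoint. It equals $1$ if and only if $\sin(\phi_j-\phi_l)=0$, that is, if and only if the two midpoints are antipodal. Let $N$ be as in Theorem~\ref{thm:sml}.

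\medskip

(ii) For each $j$ there is an $l\ne j$ with $\abs{q_{j,l}}\ne1$, so $\log\abs{q_j(\bm s)}$ is a non-zero linear form in $\bm s$. Every residue class modulo $N$ contains an $\bm s$ at which none of these $r$ forms vanishes. Lemma~\ref{lem:ray} with $k_0=1$ gives a normal index in the class, and Theorem~\ref{thm:sml}(iii) applies.

\medskip

(iii) If $\bm s$ has at most one non-zero entry, then all $k\bm s$ are normal by positivity. Otherwise \eqref{eq:q} shows that $q_j(\bm s)$ has argument $(b_j-a_j)(\abs{\bm s}-s_j)\notin\pi\Q$. By Lemma~\ref{lem:ray}, each of the $N$ progressions that make up the ray contains a normal index, and Theorem~\ref{thm:sml}(ii) applies. Taking $k_0=1$ shows again that every class contains a normal index.
\end{proof}

\begin{cor}
In cases \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:angelesco}, the Szeg\H{o} recurrences \eqref{eq:szego} hold, with all of $\alpha_{\bm n},\beta_{\bm n},\rho_{\bm n,1},\dots,\rho_{\bm n,r}$ non-zero, for all but $O(R^{r-1})$ indices with $\abs{\bm n}\le R$.
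\end{cor}

\begin{proof}
In the proof of the bound $CR^{r-1}$ we may take all entries of $\bm s$ positive. That proof then only uses that $h_j$ does not vanish at the ends of its arc. So the bound also holds for the complex systems $z\bm\mu$ and $z^{-1}\bm\mu$. After discarding $O(R^{r-1})$ indices we may assume that all $n_j\ge1$, that $\bm n$ and all $\bm n\pm\bm e_j$ are normal for $\bm\mu$, and that $\bm n$ is normal for $z^{\pm1}\bm\mu$.

Then \eqref{eq:szego} holds by \cite[Thm.~3.1]{VK}, where $\alpha_{\bm n}=\Phi_{\bm n}(0)$ and $\beta_{\bm n}$ is the coefficient of $z^{\abs{\bm n}}$ in $\Phi^*_{\bm n}$. If $\alpha_{\bm n}=0$, then $\Phi_{\bm n}/z$ gives a null vector of the matrix $M_{\bm n}$ of $z\bm\mu$. If $\beta_{\bm n}=0$, then $\Phi_{\bm n}^*$ gives one for $z^{-1}\bm\mu$. If $\rho_{\bm n,j}=0$, then \eqref{eq:szego} implies $\jap{\Phi_{\bm n},z^{n_j}}_j=0$, so $\Phi_{\bm n}$ gives a null vector of $M_{\bm n+\bm e_j}$. All three are impossible.
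\end{proof}

\section{Perfect Systems}\label{ss:perfect}

For algebraic parameters there are no exceptional indices at all. Here the arcs are allowed to touch, overlap, or coincide.

\begin{thm}\label{thm:perfect}
Let $\bm\mu$ be given by \eqref{eq:arcs}, where $a_j<b_j$ are non-zero real algebraic numbers. Then every index is normal in each of the following cases.
\begin{itemize}
\item[(i)] Each $\gamma_j$ is a non-zero real algebraic number, each $h_j$ is a non-zero Laurent polynomial with algebraic coefficients, and the pairs $(\gamma_j,t_j)$ are distinct. Here $t_j=b_j$ if $\gamma_j>0$, and $t_j=a_j$ if $\gamma_j<0$.
\item[(ii)] Each $\mu_j$ is Lebesgue measure on $[a_j,b_j]$, and $a_1,b_1,\dots,a_r,b_r$ are linearly independent over $\Q$.
\end{itemize}
\end{thm}

\begin{rem}
The pairs in (i) are distinct whenever the arcs are disjoint. So every Angelesco system is a weak limit of these explicit perfect ones. Part (i) also covers the weights $e^{\gamma_1\theta},\dots,e^{\gamma_r\theta}$ on a common arc, the counterpart of a standard AT system on the real line.
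\end{rem}

\begin{proof}
The Lindemann--Weierstrass theorem \cite[Thm.~1.4]{Baker} says that the numbers $e^\lambda$, for distinct algebraic $\lambda$, are linearly independent over the algebraic numbers. The moments are algebraic linear combinations of such numbers. It is therefore enough to show that $\tau_{\bm n}$ is non-zero as a formal combination of exponentials.

\medskip

(i) Order the exponents by real part, and then by imaginary part. Let $\hat h_jz^{l_j}$ be the highest term of $h_j$ if $t_j>0$, and its lowest term if $t_j<0$. The term of $\nu_j^k$ with the largest exponent is
\[
\pm\hat h_j\,\frac{e^{(\gamma_j+i(k+l_j))t_j}}{\gamma_j+i(k+l_j)},
\]
where the sign depends only on $j$. Expand $\tau_{\bm n}$ over the bijections $\pi$ from rows to columns. The largest exponent in the term of $\pi$ is a constant plus $i\sum_{j,l}t_j\,\pi(j,l)$.

Group the rows according to the value of $t_j$. The last sum is maximal exactly when $\pi$ gives the groups consecutive blocks of columns, in increasing order of $t_j$. So the coefficient of the largest exponent is a non-zero constant times the product, over the groups, of
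\[
\det\Big(\frac1{\gamma_j+i(l_j-l)+ik}\Big)_{(j,l),\,k}.
\]
Within a group the $\gamma_j$ are distinct, and hence so are the numbers $\gamma_j+i(l_j-l)$. Each factor is thus a non-zero Cauchy determinant.

\medskip

(ii) Relabel the measures so that $n_1=\max_jn_j$. The numbers $X_j=e^{ia_j}$ and $Y_j=e^{ib_j}$ may be treated as independent variables, and we give both the degree $j$. We have $\nu_j^0=b_j-a_j$, and $\nu_j^k=(Y_j^k-X_j^k)/(ik)$ for $k\ne0$. So $\nu_j^k$ is homogeneous of degree $jk$. As in (i), the component of $\tau_{\bm n}$ of highest possible degree is
\[
\prod_{j=1}^r\det\big(\nu_j^{N_j+k-l}\big)_{l,k=0}^{n_j-1},\qquad N_j=n_1+\dots+n_{j-1}.
\]
The first factor is a positive Toeplitz determinant. For $j\ge2$ we have $N_j+k-l\ge1$. Setting $X_j=0$ then leaves a non-zero monomial times the Cauchy determinant $\det\big(1/(N_j+k-l)\big)$. Hence no factor vanishes.
\end{proof}

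\end{document}
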